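\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\mathbb S}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Aff}{\mathcal A\mathit{ff}}
\newcommand{\Cas}{\mathcal C\mathit{as}}
\newcommand{\Lie}{\mathcal L\mathit{ie}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\wh}{\circlearrowleft}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
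\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\title{Prop profiles of non-pointed bi- and multi-Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Strohmayer described the formal bi-Hamiltonian structures which vanish at the origin as representations of the minimal resolution of a quadratic prop. We remove the vanishing condition and allow any number $r$ of compatible Poisson structures, using a quadratic dg prop with $2r+1$ generators. We then decide when its differential can be dispensed with. For props this is never possible, and for dioperads it is possible exactly when $r\leq 2$. In particular, arbitrary formal bi-Hamiltonian structures are the strongly homotopy algebras over the dioperad of Lie algebras with two Casimir elements. For $r=2$ we also express the cohomology of the wheeled completion in terms of undirected graph homology.
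\end{abstract}

\maketitle

\section*{Introduction}

Many integrable systems owe their commuting flows to a pair of compatible Poisson brackets, and some carry three or more. In typical examples one of the brackets is non-zero at the point under study. It may be symplectic, or it may be the constant bracket of the argument shift method.

S.A.~Merkulov \cite{Me06} found that formal Poisson structures are governed by the minimal resolution of a small prop $\Lie^1\Bcal i$, and called this description a prop profile. H.~Strohmayer \cite{St} obtained the profile of bi-Hamiltonian structures from a prop $\Lie^1_2\Bcal i$ with one bracket and two compatible cobrackets. Both results concern \emph{pointed} structures, those which vanish at the origin. As observed in \cite{St}, a structure on $V$ becomes a pointed structure on $V\oplus\K$ when multiplied by the new coordinate. This is only an embedding, and it does not give a prop whose resolution governs the structures on $V$. One can instead add generators for the constant terms, as in \cite{AM}, but then the question is what the resulting quasi-free prop resolves. We answer this question for any number of compatible structures.

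The fundamental part turns out to consist of a quadratic homological vector field $Q$ and compatible \emph{affine} Poisson structures $C_i+P_i$, $1\leq i\leq r$, where the linear part $P_i$ is a homotopy for the $Q$-invariance of the constant part $C_i$. These data define a quadratic dg prop $\Aff_r$ with $2r+1$ generators (\S\ref{aff}).

\begin{thmalpha}\label{A}
For every $r\geq 1$, representations in $\R^n$ of the minimal resolution of $\Aff_r$ correspond bijectively to $r$-tuples of pairwise compatible formal Poisson structures on $\R^n$, with arbitrary values at the origin.
\end{thmalpha}

This is a special case of a statement about graded manifolds. We let the structures depend on parameters from a commutative Koszul algebra $A$, and let their constant terms lie in an ideal $I$ with a linear resolution. We call $(A,I)$ a Koszul pair (\S\ref{parameters}). It determines a finitely presented quadratic dg prop $\Aff_{A,I}$.

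\begin{thmalpha}\label{B}
For every Koszul pair $(A,I)$ the dg prop $\Aff_{A,I}$ has an explicit minimal resolution $\Hcal_{A,I}$. Representations of $\Hcal_{A,I}$ in a graded vector space $V$ correspond bijectively to polyvector fields $\G=\sum_{m\geq1}\G_m$ on the formal manifold $V$ such that
\begin{enumerate}
\item $\G_m\in\wedge^m\Tcal_V\otimes A_{m-1}$,
\item $|\G|=2$,
\item $[\G,\G]=0$,
\item the value of $\G_m$ at the origin has coefficients in $I_{m-1}$.
\end{enumerate}
\end{thmalpha}

As in \cite{St}, the differential of $V$ is part of a representation. The main theorem of \cite{St} is the case $A=\K[x,y]$, $I=0$, with $x=1$ and $y=\hslash$. Our main interest is the opposite case $I=A_+$, for which we write $\Hcal_A$. Condition (4) then says nothing about the bivector and the higher fields. It only asks the homological vector field $\G_1$ to vanish at the origin, so that its linear part is a differential, and this is automatic on ordinary manifolds.

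The props of \cite{Me06,St} have zero differential, and one would like the same here. For bi-Hamiltonian structures this can be achieved with dioperads, and the cobrackets then disappear from the presentation. Let $\Cas_r$ be the dioperad generated by a Lie bracket of degree one and $r$ invariant elements of $\wedge^2V$. Its algebras are Lie algebras $V[-1]$ with $r$ Casimir elements of degree two. No relation between the Casimir elements is imposed.

\begin{thmalpha}\label{C}
The dioperad $\Cas_2$ is Koszul, and its minimal resolution is the tree part $\Hcal^{\tree}_{\K[x,y]}$ of $\Hcal_{\K[x,y]}$. Thus the representations of this resolution in $\R^n$ are all the formal bi-Hamiltonian structures on $\R^n$. Moreover, $\dim\Cas_2(m,n)=m\,(m+n-2)!$ for $m\geq1$ and $m+n\geq2$.
\end{thmalpha}

The next result shows that Theorem \ref{C} extends neither to three structures nor to props. The differential in Theorem \ref{B} is therefore unavoidable.

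\begin{thmalpha}\label{D}
Let $A\neq\K$ be a commutative Koszul algebra.
\begin{enumerate}
\item The dg dioperad $\Hcal_A^{\tree}$ resolves a dioperad with zero differential if and only if $A$ is a polynomial algebra in one or two variables.
\item The dg prop $\Hcal_A$ resolves no prop with zero differential.
\end{enumerate}
\end{thmalpha}

Deformation quantization calls for graphs with wheels, and these are known to create new cohomology \cite{Me04,St}. Our proof of Theorem \ref{C} works in every genus once wheels are allowed. Let $\Gcal^k_{g,N}$ be the complex of undirected graphs of genus $g$ with $N$ legs and coefficients in $\wedge^kH_1$, graded by the number of vertices (\S\ref{undirected}).

\begin{thmalpha}\label{E}
Let $A=\K[x,y]$, $W=A_1$ and $2g-2+m+n>0$. If $m\geq g$, then the degree $p$ cohomology of the connected genus $g$ part of the wheeled completion of $\Hcal_A$, with $m$ outputs and $n$ inputs, is dual to
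\[
\bigoplus_{0\leq 2j\leq m+g-1}H_{p+j}\big(\Gcal^{g-j}_{g,m+n}\big)\otimes\odot^{m+g-1-2j}W\otimes(\wedge^2W)^{\otimes j}.
\]
\end{thmalpha}

For $m<g$ we obtain long exact sequences (Theorem \ref{wheeled}), whose connecting maps we do not determine. We do not construct a wheeled resolution of the pointed prop.

The closest earlier results concern a single structure. In the associative setting, Poirier and Tradler \cite{PT} proved that the analogue of $\Cas_1$ is a Koszul dioperad. Merkulov \cite{Me26} recently showed that the corresponding properad is not Koszul, and found a dg model with four generators for the properad of pre-Calabi--Yau algebras. Khoroshkin \cite{Kh} constructs Koszul dioperads from cyclic operads such as $\Lie$, and Andersson, Willwacher and \v Zivkovi\'c \cite{AWZ} identify the cohomology of directed acyclic graphs with output legs with that of undirected graphs. The case $r=1$ of Theorem \ref{D} is close to these works, and we claim no novelty for it. For Casimir elements as shifted Poisson structures see \cite{Sa}.

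We borrow Kontsevich's filtration by paths from \cite{MV}, and the filtration by skeleta from the theory of oriented graph complexes, cf.~\cite{AWZ}. Lemma \ref{rooted} is a module version of a theorem of Dotsenko and Khoroshkin \cite[\S5.2]{DK}. The new point behind Theorems \ref{C} and \ref{E} is that, for a pencil, the possible states of an edge form a resolution of the diagonal in $\PP^1\times\PP^1$.

Section \ref{geometry} sets up the geometry. We define our props in Section \ref{extract}, compute the resolution in Section \ref{resolution} and prove Theorems \ref{A} and \ref{B} in Section \ref{interpretation}. Section \ref{pencils} contains the proofs of Theorems \ref{C} and \ref{E}, and Section \ref{obstructions} that of Theorem \ref{D}.

We work over a field $\K$ of characteristic zero and use the terminology of \cite{St}. Arity $(m,n)$ means $m$ outputs and $n$ inputs. A minimal resolution of a dg prop or dioperad is a quasi-isomorphism to it from a quasi-free one with decomposable differential. For a finite set $S$, the line $\det S$ is the top exterior power of the vector space spanned by $S$.

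\section{Poisson geometry with parameters}\label{geometry}

Here we fix the class of parameter algebras and the notation for polyvector fields.

\subsection{Koszul pairs}\label{parameters}

Let $A=\bigoplus_{j\geq0}A_j$ be a commutative algebra with $A_0=\K$ and all $A_j$ finite dimensional. We call $j$ the \emph{weight}; all of $A$ has cohomological degree zero. Let $I$ be a homogeneous ideal contained in $A_+=\bigoplus_{j>0}A_j$. It is \emph{linear} if $\Tor_i^A(I,\K)$ is concentrated in weight $i+1$ for all $i$. Thus $A$ is Koszul precisely when $A_+$ is linear, and $A$ is then quadratic.

\begin{defn*}
We call $(A,I)$ a \emph{Koszul pair} if $A_+$ and $I$ are both linear.
\end{defn*}

For any Koszul algebra one may take $I=0$ or $I=A_+$. For $A=\K[x_1,\dots,x_r]$ one may take the ideal generated by any set of variables, as its Koszul complex shows. This allows us to prescribe which of the $r$ structures must vanish at the origin. The Veronese subalgebras of $\K[x,y]$ are also Koszul \cite{PP}. They describe Poisson structures which are polynomials of bounded degree in a spectral parameter.

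\subsection{Polyvector fields}\label{polyvectors}

Let $t^a$ be linear coordinates on a graded vector space $V$. Polyvector fields are power series in the $t^a$ and in variables $\psi_a$ of degree $1-|t^a|$, and $\wedge^m\Tcal_V$ is the part of order $m$ in the $\psi_a$. The Schouten bracket is the graded commutator of the degree $-1$ product
\[
X\bullet Y=\sum_a\frac{\p X}{\p\psi_a}\frac{\p Y}{\p t^a},
\]
so that $[X,Y]=X\bullet Y+Y\bullet X$ for even $X$ and $Y$. We extend both operations $A$-linearly.

The Taylor coefficient of order $m$ in $\psi$ and $n$ in $t$ is a map $\odot^nV\to\odot^m(V[-1])$. The product $X\bullet Y$ is the sum over all ways of feeding one output of $X$ into one input of $Y$ through the odd map $V[-1]\to V$. This sum is finite in each arity. For infinite dimensional $V$ we take this description as the definition.

\section{Prop profiles I: Extracting the prop}\label{extract}

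We first introduce a quasi-free prop with generators for all Taylor coefficients. Two different gradings of it then single out $\Aff_{A,I}$ and $\Cas_r$.

\subsection{Decorated graphs}\label{graphs}

Call $(m,n)$ \emph{admissible} if $m\geq2$ and $n\geq0$, or if $m=1$ and $n\geq2$. For such a pair put
\[
F(m,n)=A_{m-1}\quad(n\geq1),\qquad F(m,0)=I_{m-1}.
\]
We consider directed graphs $G$ with labeled input and output legs in which the arity $(m_v,n_v)$ of every vertex is admissible. A vertex without inputs is a \emph{source}. Let $O_G$ be the set of all outputs of vertices, whether internal edges or legs. The \emph{degree} and the \emph{weight} of $G$ are
\[
|G|=\sum_v(2-m_v),\qquad c(G)=\sum_v(m_v-1).
\]
Thus each vertex has degree $2$, each element of $O_G$ has degree $-1$, and $G$ has $|G|+c(G)$ vertices. Define
\[
\Bcal(m,n)=\bigoplus_G\Big(\det O_G\otimes\bigotimes_vF(m_v,n_v)\Big)_{\Aut G},
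\]
summing over the graphs of arity $(m,n)$ without wheels. They may be disconnected and may contain strands without vertices.

The differential $\p$ is the sum over all internal edges $e$ with distinct ends of the following operation: contract $e$, multiply the two decorations, and replace the orientation $e\wedge o$ by $o$. Terms containing a wheel are discarded. The new vertex is admissible, and it is a source only if the tail of $e$ was a source, so the product lies in the required space. Since $A$ is commutative and associative, $\p^2=0$. The differential lowers the degree by one and preserves the weight.

We write $\Bcal^{\tree}$ for the summand spanned by trees. We write $\Bcal^{\wh}_g$ for the analogous complex of all connected graphs of genus $g$, in which wheels are allowed and nothing is discarded.

A graph of arity $(m,n)$ and weight $c$ has at most $c$ sources and satisfies
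\begin{equation}\label{count}
\sum_v(n_v-1)=c+n-m.
\end{equation}
Hence all these complexes are finite dimensional in each arity and weight, and all filtrations below are finite.

\begin{defn*}
Let $\Hcal_{A,I}$ and $\Hcal^{\tree}_{A,I}$ be the weightwise duals of $\Bcal$ and $\Bcal^{\tree}$, with $G$ in cohomological degree $|G|$ and with the dual differential $\delta$.
\end{defn*}

They are the free prop and the free dioperad on corollas of admissible arity $(m,n)$ and degree $2-m$, decorated by $F(m,n)^*$, skew in the outputs and symmetric in the inputs. The derivation $\delta$ splits a corolla along one edge in all possible ways, so it is quadratic. The dual of $\Bcal^{\wh}_g$ is the connected genus $g$ part of the wheeled completion of $\Hcal_{A,I}$.

\subsection{The affine part}\label{aff}

Define the \emph{excess} of a vertex to be $m_v+\max(n_v,1)-3$, and that of a graph to be the sum over its vertices. Write $\p=\p_1+\p_0$, where $\p_0$ contracts the edges which go from a source to a vertex with at least two inputs. Let $\delta=\delta_1+\delta_0$ be the dual decomposition. Then $\delta_1$ lowers the excess by one and preserves the number of sources, while $\delta_0$ preserves the excess and creates one source. It follows that $\delta_1$ and $\delta_0$ are anticommuting differentials.

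The corollas of excess zero have arities $(1,2)$, $(2,1)$ and $(2,0)$. We denote them by $Q$, $P$ and $C$. Those of excess one have arities $(1,3)$, $(2,2)$, $(3,1)$ and $(3,0)$.

\begin{defn*}
The dg prop $\Aff_{A,I}$ is generated by the corollas of excess zero. Its relations are the images under $\delta_1$ of the corollas of excess one, and its differential is induced by $\delta_0$. The dg dioperad with the same presentation is denoted by $\Aff^{\tree}_{A,I}$.
\end{defn*}

For $A=\K[x_1,\dots,x_r]$ and $I=A_+$ we obtain $\Aff_r$. In terms of the Schouten bracket its relations are
\[
[Q,Q]=0,\quad[Q,P_i]=0,\quad[P_i,P_j]=0,\quad[P_i,C_j]+[P_j,C_i]=0,
\]
and its differential is given by $\delta_0P_i=[Q,C_i]$ and $\delta_0Q=\delta_0C_i=0$. For $I=0$ the $C_i$ are absent, and the cases $r=1,2$ give $\Lie^1\Bcal i$ and $\Lie^1_2\Bcal i$.

\subsection{The Casimir part}\label{cas}

Suppose that $I=A_+$ and $\dim A_1=r$. The \emph{syzygy degree} of a graph of arity $(m,n)$ is
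\begin{equation}\label{sigma}
\sigma(G)=\sum_v(2m_v+n_v-4)=2c(G)+n-m-|G|,
\end{equation}
where the second equality follows from \eqref{count}. Every vertex contributes a non-negative amount, and $\delta$ lowers $\sigma$ by one. The corollas with $\sigma=0$ are $Q$ and $C_1,\dots,C_r$. Those with $\sigma=1$ have arities $(1,3)$ and $(2,1)$.

\begin{defn*}
The quadratic dioperad $\Cas_r$ has generators $Q,C_1,\dots,C_r$ and relations $[Q,Q]=0$ and $[Q,C_i]=0$.
\end{defn*}

Thus $\Cas_r$ is the cohomology of $\Hcal^{\tree}_A$ in syzygy degree zero.

\section{Prop profiles II: Computing the resolution}\label{resolution}

In this section $(A,I)$ is a Koszul pair. We compute the homology of $\p_1$ by reducing it to complexes of trees, and then restore $\p_0$.

\subsection{Thin edges}

An internal edge is \emph{thin} if it is the only output of its tail or the only input of its head. The contraction of a thin edge is a term of $\p_1$. It creates no wheel, since there is no second directed path between its ends.

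\begin{lem}\label{thin}
Contracting a thin edge does not change whether any other edge is thin.
\end{lem}
\begin{proof}
Let $a\to b$ be thin. The merged vertex has arity $(m_a+m_b-1,\,n_a+n_b-1)$.

An edge which is one of several outputs of $a$ or of $b$ remains one of several outputs. If $m_b=1$, then $n_b\geq2$, so thinness gives $m_a=1$ and the merged vertex has one output.

An edge which is one of several inputs of $a$ remains one of several inputs. If $n_b\geq2$, then $m_a=1$, so $n_a\geq2$ and the merged vertex has several inputs. Finally, if $n_a=1$, then $m_a\geq2$, so $n_b=1$ and the merged vertex has one input.
\end{proof}

For admissible $(m,n)$ let $J(m,n)\subset\Bcal^{\tree}(m,n)$ be the subcomplex spanned by the trees all of whose internal edges are thin. Such a tree has one source if $n=0$ and none otherwise, because thin contractions preserve the number of sources. By \eqref{count}, if $n\leq1$ then all its other vertices have exactly one input.

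The complex $J(1,n)$ is the usual complex of rooted trees with $n$ leaves and odd edges. By the Koszulness of $\Lie$ \cite{GK}, its homology $L(n)$ is supported on binary trees and is isomorphic to $\Lie(n)\otimes\sgn_n$. It has dimension $(n-1)!$.

\subsection{The remaining tree complexes}

\begin{lem}\label{rooted}
For $n\leq1$ the homology $U(m,n)$ of $J(m,n)$ is concentrated in excess zero.
\end{lem}
\begin{proof}
The complex consists of rooted trees whose leaves are the $m$ output legs. The root is decorated by $M$, where $M=I$ if $n=0$ and $M=A_+$ if $n=1$. The other vertices are decorated by $A_+$.

Call an output of a vertex \emph{leading} if it leads to the smallest leaf below that vertex. Filter by the sum, over all leaves, of the number of non-leading edges and legs on the path from the root. Contracting a leading edge preserves this sum. Contracting a non-leading edge with head $v$ leaves the summand unchanged for the leaves below the leading output of $v$, and lowers it by one for the other leaves below $v$. So the associated graded differential contracts only leading edges.

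The vertices with smallest leaf $j$ form a path, possibly empty, of leading edges. For $i>1$, the largest subtree with smallest leaf $i$ is attached to the path of some leaf $\tau(i)<i$. The vertices on the path of $j$ divide $\tau^{-1}(j)$ into a sequence of non-empty blocks $B_1|\dots|B_q$, and the decoration of a block $B$ has weight $|B|$. The function $\tau$ and these ordered partitions determine the tree. Hence the graded complex is a sum over $\tau$ of tensor products of complexes of decorated ordered partitions, in which the differential merges neighboring blocks.

Write each block in increasing order and concatenate. Filter by the number of inversions of the resulting word. Merging two blocks lowers this number unless their concatenation is already increasing, in which case the word is unchanged. For a fixed word there must be a bar at each descent, and the other bars are arbitrary. So the graded complex is a tensor product over the maximal increasing runs of the word.

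A run of length $\ell$ contributes the weight $\ell$ part of the bar complex $\bigoplus_iN\otimes A_+^{\otimes i}$. Here $N=M$ for the run containing the root and $N=A_+$ for all others. Its homology is $\Tor^A_i(N,\K)_\ell$, which vanishes unless $i=\ell-1$. Therefore homology occurs only where all blocks are singletons, that is, in excess zero.
\end{proof}

\begin{lem}\label{forks}
For $m,n\geq2$ the complex $J(m,n)$ is acyclic.
\end{lem}
\begin{proof}
There are no sources. Say that a vertex has type $Y$ if it has one output, type $\Lambda$ if it has one input, and type $X$ otherwise. If the output of a $Y$-vertex were a leg, thinness would force all vertices, one after another, to have type $Y$, giving $m=1$. In the same way the input of a $\Lambda$-vertex is never a leg.

Assign to each $Y$-vertex its output and to each $\Lambda$-vertex its input. Every internal edge is obtained once, except that an edge from a $Y$-vertex to a $\Lambda$-vertex is obtained twice. A tree has one vertex more than it has internal edges. Hence the number of $X$-vertices and the number of edges $Y\to\Lambda$ add up to one. Call this unique vertex or edge \emph{central}.

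Filter by the number of non-central internal edges. The graded differential contracts the central edge. As $Y$-vertices are decorated by $A_0=\K$, it maps the span of the trees with a central edge isomorphically onto the span of the trees with a central vertex.
\end{proof}

\subsection{The minimal resolution of $\Aff_{A,I}$}

By a \emph{two-level graph} we mean a graph whose vertices are either \emph{upper}, with at most one input, or \emph{lower}, with one output, and whose internal edges all go from an upper to a lower vertex.

\begin{prop}\label{twolevel}
The homology of $(\Bcal,\p_1)$ is concentrated in excess zero. As a vector space graded by arity, weight and degree, it is isomorphic to
\[
\bigoplus_{G\ \text{two-level}}\Big(\bigotimes_{v\ \text{upper}}U(m_v,n_v)\otimes\bigotimes_{v\ \text{lower}}L(n_v)\Big)_{\Aut G}.
\]
The same holds for $\Bcal^{\tree}$, with $G$ running over trees.
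\end{prop}
\begin{proof}
Count the directed paths which start at an input leg or a source and end at an output leg. A contraction occurring in $\p_1$ maps these paths injectively to those of the contracted graph. A new path must enter through another input of the head and leave through another output of the tail. Every edge lies on some path, so new paths appear exactly when the contracted edge is not thin. Hence, for the filtration by the number of paths, the graded differential contracts precisely the thin edges.

By Lemma \ref{thin} the thin edges can all be contracted in turn. No wheel appears in this process, so they form a forest. The resulting graph $G$ has no thin edges and is preserved by the graded differential. Conversely, if we insert trees from $J(m_v,n_v)$ into the vertices of such a graph $G$, the same lemma shows that the thin edges are exactly the inserted ones. The graded complex is therefore
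\[
\bigoplus_{G\ \text{without thin edges}}\Big(\bigotimes_vJ(m_v,n_v)\Big)_{\Aut G}.
\]

Coinvariants of finite groups are exact. By Lemma \ref{forks}, only graphs with no vertex satisfying $m_v,n_v\geq2$ contribute to the homology. Among graphs without thin edges these are the two-level graphs. By Lemma \ref{rooted} and the description of $L(n)$, the homology lies in excess zero. Since $\p_1$ raises the excess, the spectral sequence degenerates.
\end{proof}

\begin{thm}\label{main}
The projections $\Hcal_{A,I}\to\Aff_{A,I}$ and $\Hcal^{\tree}_{A,I}\to\Aff^{\tree}_{A,I}$, which kill the corollas of positive excess, are minimal resolutions.
\end{thm}
\begin{proof}
By definition $\Aff_{A,I}$ is the excess zero cohomology of $\delta_1$, with the differential induced by $\delta_0$. So the projection is a morphism of dg props. Filter both sides by the number of sources. The associated graded map is $(\Hcal_{A,I},\delta_1)\to(\Aff_{A,I},0)$, which is a quasi-isomorphism by Proposition \ref{twolevel}. Hence so is the projection. The resolution is minimal because $\delta$ is quadratic. The same argument applies to trees.
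\end{proof}

\section{Prop profiles III: Geometrical interpretation}\label{interpretation}

We now identify the representations of the resolution, by the comparison of Taylor coefficients used in \cite{Me06,St}. Note that $\Hcal_{A,I}$ and $\Hcal^{\tree}_{A,I}$ have the same representations.

\subsection{Graded vector spaces}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is Theorem \ref{main}. Ignoring differentials, a representation $\rho$ is an arbitrary family of elements of degree $2-m$ in
\[
\Hom(\odot^nV,\wedge^mV)\otimes F(m,n),\qquad(m,n)\text{ admissible}.
\]
After suspending the outputs, these are the Taylor coefficients of a polyvector field $\G'$ which satisfies (1), (2) and (4) and has no term of arity $(1,1)$.

Each output carries one copy of the odd map $V[-1]\to V$, and this accounts for the orientation line $\det O_G$. Since $\delta$ is dual to the contraction of one edge, \S\ref{polyvectors} shows that the values of $\rho\delta$ on the corollas are the Taylor coefficients of $\G'\bullet\G'$.

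A differential on $V$ is a linear vector field $D$ with $|D|=2$ and $D\bullet D=0$. We fix its sign so that it acts on Taylor coefficients by $-[D,\,\cdot\,]$. Then $\rho$ commutes with the differentials if and only if $[D,\G']+\G'\bullet\G'=0$. The left side has terms only in admissible arities, while $D\bullet D$ has arity $(1,1)$. Hence the two equations together say that $\G=D+\G'$ satisfies $[\G,\G]=0$.
\end{proof}

\subsection{Non-graded vector spaces}

\begin{proof}[Proof of Theorem \ref{A}]
Take $A=\R[x_1,\dots,x_r]$ and $I=A_+$. If $V$ lies in degree zero, then $|\G|=2$ forces $\G=\G_2=\sum_i\pi_ix_i$ for some bivector fields $\pi_i$. Condition (4) is empty, and (3) says that $[\pi_i,\pi_j]=0$ for all $i$ and $j$.
\end{proof}

\section{Prop profiles IV: Pencils and wheels}\label{pencils}

Throughout this section $A=\K[x,y]$, $I=A_+$ and $W=A_1$. We put $\PP^1=\operatorname{Proj}A$, so that $A_j=H^0(\PP^1,\Ocal(j))$. We compute the homology of $\Bcal^{\wh}_g$ and then specialize to $\Bcal^{\wh}_0=\Bcal^{\tree}$.

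\subsection{Undirected graph complexes}\label{undirected}

For $2g-2+N>0$ let
\[
\Gcal^k_{g,N}=\bigoplus_\Sigma\big(\det E_\Sigma\otimes\wedge^kH_1(\Sigma)\big)_{\Aut\Sigma}.
\]
Here $\Sigma$ runs over the connected undirected graphs of genus $g$ with $N$ labeled legs and all vertices at least trivalent, and $E_\Sigma$ is the set of internal edges. Loops and multiple edges are allowed, and an automorphism may reverse a loop. The degree is the number of vertices. The differential contracts the edges $e$ which are not loops, using $e\wedge o\mapsto o$ and $H_1(\Sigma)\cong H_1(\Sigma/e)$. For $k<0$ the complex is zero. See \cite{TW,BCGY} for graph complexes with such coefficients.

\subsection{The wheeled completion}

Fix $m,n,g$ with $2g-2+m+n>0$, and abbreviate $\Gcal^k=\Gcal^k_{g,m+n}$. All graphs in $\Bcal^{\wh}_g(m,n)$ have weight $c=m+g-1$. The group $\GL(W)$ acts on the decorations, so
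\[
H_p\big(\Bcal^{\wh}_g(m,n)\big)=\bigoplus_{0\leq2j\leq c}M^j_p\otimes R_j,\qquad R_j=\odot^{c-2j}W\otimes(\wedge^2W)^{\otimes j},
\]
for certain multiplicity spaces $M^j_p$.

\begin{thm}\label{wheeled}
For $0\leq 2j\leq c$ there is a long exact sequence
\[
\dots\to H_{p+j}(\Gcal^{g-j})\to M^j_p\to H_{p+c-j}(\Gcal^{j-m})\to H_{p+j-1}(\Gcal^{g-j})\to\dotsb.
\]
In particular $M^j_p\cong H_{p+j}(\Gcal^{g-j})$ for $j<m$.
\end{thm}

If $m\geq g$, then $2j\leq c$ implies $j<m$, and we obtain Theorem \ref{E}.

\begin{proof}
\emph{Step 1: Skeleta.} The only vertices of valence less than three are the sources of arity $(2,0)$, and no two of them are adjacent. Since $2g-2+m+n>0$, there is also a vertex of higher valence. Smoothing the bivalent vertices and forgetting the directions gives a graph $\Sigma$ as in \S\ref{undirected}, the \emph{skeleton}.

A directed graph with skeleton $\Sigma$ is obtained by choosing for each internal edge one of the states
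\[
u\to v,\qquad u\leftarrow v,\qquad u\leftarrow\bullet\to v,
\]
and for each output leg one of the states $v\to{}$ and $v\leftarrow\bullet\to{}$. The only restriction is that every vertex has an output.

Write $\p=\p'+\p''$, where $\p'$ contracts the edges leaving bivalent sources. Then $\p'$ preserves the skeleton, while $\p''$ contracts one of its edges. The complex with differential $\p'$ is $\bigoplus_\Sigma\Kcal(\Sigma)_{\Aut\Sigma}$, where $\Kcal(\Sigma)$ is spanned by the decorated choices of states.

\emph{Step 2: Sheaves.} Let $\Sigma$ have $s$ vertices, and let $X=(\PP^1)^s$ have one factor for each of them. Write $\Ocal_v(1)$ for the pullback of $\Ocal(1)$ from the factor $v$, and $w_v$ for its section defined by $w\in W$. For an edge $e$ with ends $u$ and $v$, let $e_u$ and $e_v$ be odd symbols, standing for arrows pointing towards the two ends. Define complexes in homological degrees $0$ and $-1$ by
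\begin{align*}
\Ccal_e&=\big[\,W\otimes\Ocal_X\,e_u\wedge e_v\to\Ocal_u(1)e_v\oplus\Ocal_v(1)e_u\,\big],& w\,e_u\wedge e_v&\mapsto w_ue_v-w_ve_u,\\
\Ccal_\ell&=\big[\,W\otimes\Ocal_X\to\Ocal_v(1)\,\big],& w&\mapsto w_v,
\end{align*}
the second for an output leg $\ell$ at $v$. Put
\[
\Ccal(\Sigma)=\bigotimes_v\Ocal_v(-1)\otimes\bigotimes_e\Ccal_e\otimes\bigotimes_\ell\Ccal_\ell,
\]
with each $\Ocal_v(-1)$ in degree two.

The summands of $\Ccal(\Sigma)$ correspond to arbitrary choices of states. Each is a tensor product of copies of $W$ with $\bigotimes_v\Ocal_v(m_v-1)$, where $m_v\geq0$ is the number of outputs at $v$. Such a sheaf has no higher cohomology. Its sections are the decorations of the graph if all $m_v\geq1$, and vanish otherwise. The differential, including its signs, is $\p'$. Hence $\Kcal(\Sigma)=H^0(X,\Ccal(\Sigma))$, and this complex computes the hypercohomology of $\Ccal(\Sigma)$.

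Suppose that $e$ is not a loop, and let $\Delta_e\subset X$ be the locus where the coordinates $u$ and $v$ agree. Restricting to $\Delta_e$ and sending $e_u$ and $e_v$ to $1$ defines a chain map $\Ccal_e\to\Ocal_{\Delta_e}(1)$. Tensoring with the other factors gives a map from $\Ccal(\Sigma)$ to the direct image of $\Ccal(\Sigma/e)$. On sections it is the term of $\p''$ which contracts $e$.

\emph{Step 3: The homology sheaves.} The determinant of the differential of $\Ccal_e$ is $\pm(x_uy_v-x_vy_u)$. Since $\Sigma$ is connected, $\Ccal(\Sigma)$ is exact away from the small diagonal $\PP^1\subset X$.

Consider the chart where all $x_v\neq0$. Put $z_v=y_v/x_v$ and trivialize $\Ocal_v(1)$ by $x_v$. In $\Ccal_e$, divide by the acyclic subcomplex spanned by $x\,e_u\wedge e_v$ and $e_v-e_u$. The quotient is the tensor product of an odd line, spanned by the common class $e$ of $e_u$ and $e_v$, with the Koszul complex $\xi_e\mapsto z_u-z_v$. The generator $\xi_e$ changes sign when the two ends are interchanged. In the same way $\Ccal_\ell$ reduces to the line spanned by $y$.

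On this chart $\Ccal(\Sigma)$ is therefore quasi-isomorphic to the Koszul complex
\[
\det E_\Sigma\otimes\K[z_v]\otimes\wedge^\bullet C_1(\Sigma),
\]
where $C_1(\Sigma)$ is the space of cellular $1$-chains. The term with $\wedge^k$ lies in degree $2s-|E_\Sigma|+k=s+1-g+k$. The contraction of $e$ removes $e$ from the orientation and sets $z_u=z_v$ and $\xi_e=0$.

Split $C_1(\Sigma)$ into $H_1(\Sigma)$ and the chains of a spanning tree. The differential vanishes on $H_1(\Sigma)$, and the edges of the tree give a regular sequence defining the small diagonal. So the $k$th homology is $\det E_\Sigma\otimes\K[z]\otimes\wedge^kH_1(\Sigma)$. This identification is induced by the inclusion $H_1(\Sigma)\subset C_1(\Sigma)$. It thus commutes with isomorphisms and contractions of graphs.

By equivariance, the $k$th homology sheaf is a $\GL(W)$-equivariant vector bundle on the small diagonal. Such bundles, and equivariant maps between them, are determined by their fibers at $z=0$, viewed as representations of the stabilizer. The generators of $\Ocal_v(-1)$, the classes $e$, the $\xi_e$ and the output legs have characters $x^{-1}$, $x$, $y/x$ and $y$ under the diagonal torus. Hence the torus acts on the whole fiber by the single character $x^{g-1-k}y^{m+k}$, and the unipotent radical of the stabilizer must act trivially. The homology sheaf in degree $s+1-g+k$ is therefore
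\[
\det E_\Sigma\otimes\wedge^kH_1(\Sigma)\otimes\Lcal_k,\qquad\Lcal_k=\Ocal(g-1-m-2k)\otimes(\wedge^2W)^{\otimes(m+k)},
\]
naturally with respect to isomorphisms and contractions.

\emph{Step 4: The spectral sequence.} We have $H^1(\PP^1,\Ocal(-d-2))\cong\odot^dW\otimes(\wedge^2W)^{\otimes(-d-1)}$ for $d\geq0$. Setting $R_j=0$ for $2j>c$, we get
\[
H^1(\PP^1,\Lcal_k)=R_{g-k},\qquad H^0(\PP^1,\Lcal_k)=R_{m+k}\qquad(0\leq k\leq g).
\]
On a curve the hypercohomology spectral sequence reduces to short exact sequences. So the multiplicity space of $R_j$ in $H(\Kcal(\Sigma))$ is a natural extension with
\begin{align*}
&\text{subspace }\det E_\Sigma\otimes\wedge^{g-j}H_1(\Sigma)&&\text{in degree }s-j,\\
&\text{quotient }\det E_\Sigma\otimes\wedge^{j-m}H_1(\Sigma)&&\text{in degree }s-(c-j).
\end{align*}

Now filter $\Bcal^{\wh}_g(m,n)$ by $s$ and take the multiplicity space of $R_j$. The differential on the first page is induced by $\p''$. If $2j<c$, this page has two rows, namely the complexes $\Gcal^{g-j}$ and $\Gcal^{j-m}$, with the former in the higher degree. A spectral sequence with two rows yields the asserted exact sequence. If $2j=c$, there is a single row. It is an extension of the complex $\Gcal^{j-m}$ by $\Gcal^{g-j}$, and we take its homology sequence.
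\end{proof}

\subsection{Koszulness of $\Cas_2$}

\begin{cor}\label{koszul}
The projections $\Hcal^{\tree}_{\K[x,y]}\to\Cas_2$ and $\Hcal^{\tree}_{\K[x]}\to\Cas_1$ are quasi-isomorphisms. For $m\geq1$ and $m+n\geq2$,
\[
\dim\Cas_2(m,n)=m\,(m+n-2)!,\qquad\dim\Cas_1(m,n)=(m+n-2)!.
\]
\end{cor}
\begin{proof}
Put $N=m+n$. For $N\leq2$ the only trees are the unit and the corollas $C$. Let $N\geq3$ and apply Theorem \ref{wheeled} with $g=0$. It gives $M^j=0$ for $j>0$ and $M^0=H(\Gcal^0_{0,N})$. Choosing one leg as the root identifies $\Gcal^0_{0,N}$ with $J(1,N-1)$, whose homology has dimension $(N-2)!$ and lies in degree $N-2$. By \eqref{sigma} this is syzygy degree zero. As $R_0=\odot^{m-1}W$ has dimension $m$, the statements for $\Cas_2$ follow.

The complex for $\K[x]$ is the direct summand in which all decorations are powers of $x$. It corresponds to the line $\K x^{m-1}\subset R_0$.
\end{proof}

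These resolutions have quadratic differentials and no cohomology in positive syzygy degree, which means that $\Cas_1$ and $\Cas_2$ are Koszul. Together with Section \ref{interpretation} this proves Theorem \ref{C}.

\begin{rem*}
The two terms of $\Ccal_e$ have equal rank precisely because $\dim W=2$. This is where the proof distinguishes pencils from larger linear systems.
\end{rem*}

\section{Prop profiles V: Obstructions}\label{obstructions}

Let $A\neq\K$ be Koszul and $I=A_+$. Put $a_j=\dim A_j$ and $r=a_1\geq1$. We prove Theorem \ref{D} by finding cohomology classes in syzygy degree one.

By Theorem \ref{main} we may compute in $\Aff_{A,A_+}$, whose dimensions are given by Proposition \ref{twolevel}. There $L(n)$ has syzygy degree zero and $U(m,0)$ has syzygy degree $m-2$. The Euler characteristics of the complexes $J(m,0)$ give $\dim U(2,0)=r$ and
\begin{equation}\label{dims}
\dim U(3,0)=3r^2-a_2,\qquad\dim U(4,0)=15r^3-10ra_2+a_3.
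\end{equation}

\subsection{A criterion}

\begin{lem}\label{criterion}
Let $\Hcal$ be $\Hcal_A$ or $\Hcal^{\tree}_A$. If $\Hcal$ admits a quasi-isomorphism to a prop, respectively a dioperad, with zero differential, then its cohomology vanishes in syzygy degree one.
\end{lem}
\begin{proof}
We may assume that the quasi-isomorphism is a map $\phi\colon\Hcal\to H(\Hcal)$ inducing the identity. Then $\phi(z)=[z]$ for every cocycle $z$, in particular for $Q$ and the $C_i$. We do not assume that $\phi$ preserves the weight.

Let $e$ be a corolla of arity $(1,3)$ or $(2,1)$. The component of $\phi(e)$ of weight $c(e)$ is represented by a cocycle consisting of graphs with $|e|+c(e)=1$ vertex. These graphs are corollas of the same arity as $e$, and $\delta$ is injective on their span. So this component is zero.

Now let $z$ be a cocycle of syzygy degree one and weight $c$. Each graph in $z$ has one vertex $e$ as above, and all its other vertices are $Q$ or $C_i$. Hence the weight $c$ component of $\phi(z)$ vanishes. But $\phi(z)=[z]$ has weight $c$, so $[z]=0$.
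\end{proof}

\subsection{Dioperads}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Corollary \ref{koszul} gives one implication. For the other, let $h_i$ be the dimension of the cohomology of $\Hcal^{\tree}_A(m,0)$ in syzygy degree $i$. The substitution $C_i\mapsto C\otimes\lambda_i$ maps $\Cas_r(m,0)$ onto $\Cas_1(m,0)\otimes\K[\lambda_1,\dots,\lambda_r]_{m-1}$. Therefore
\begin{equation}\label{lower}
h_0\geq(m-2)!\binom{r+m-2}{m-1}.
\end{equation}

Suppose first that $A$ is not a polynomial algebra. As it is quadratic, $a_2<\binom{r+1}2$. In arity $(3,0)$ the two-level trees are the corolla, with $\sigma=1$, and the three trees in which a bracket joins two bivalent sources, with $\sigma=0$. By \eqref{dims},
\[
h_0-h_1=3r^2-(3r^2-a_2)=a_2.
\]
Now \eqref{lower} gives $h_1>0$.

Suppose next that $A$ is a polynomial algebra, and consider arity $(4,0)$. The two-level trees are the following.
\begin{itemize}
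\item[$\sigma=0$:] There are three bivalent sources. Either they meet in one lower vertex, which gives $4$ trees contributing $r^3\dim L(3)=2r^3$ each, or they form a chain with two brackets, which gives $12$ trees contributing $r^3$ each. The total is $20r^3$.
\item[$\sigma=1$:] A bracket joins a bivalent and a trivalent source. There are $12$ such trees, and the total is $12r(3r^2-a_2)$.
\item[$\sigma=2$:] There is only the corolla, contributing $15r^3-10ra_2+a_3$.
\end{itemize}
Since $a_2=\binom{r+1}2$ and $a_3=\binom{r+2}3$, we find
\[
h_0-h_1+h_2=-r^3+2ra_2+a_3=2\binom{r+2}3-\binom r3.
\]
By \eqref{lower} this gives $h_1\geq\binom r3$, which is positive for $r\geq3$. In both cases Lemma \ref{criterion} applies.
\end{proof}

\subsection{Props}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Consider arity $(1,0)$ and weight two. A two-level graph has a single lower vertex, and above it either one trivalent source or two bivalent sources. Both graphs have genus two. So in this arity and weight $\Aff_{A,A_+}$ is a complex with two terms, dual to
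\[
\big(L(3)\otimes U(3,0)\big)_{\s_3}\quad(\sigma=1),\qquad\big(L(4)\otimes U(2,0)^{\otimes2}\big)_{\s_2\wr\s_2}\quad(\sigma=0).
\]

The module $L(3)$ is the irreducible $\s_3$-module of dimension two. The trees with two vertices in $J(3,0)$ span $r^2$ copies of a module induced from a character of $\s_2$, while $\s_3$ acts on the corollas by a character. Hence $L(3)$ occurs $r^2$ times in $U(3,0)$, and the first term has dimension $r^2$.

We have $U(2,0)=\sgn_2\otimes A_1$ in degree zero and $L(4)=\Lie(4)\otimes\sgn_4$. The signs cancel, so the second term is $(\Lie(4)\otimes A_1\otimes A_1)_{\s_2\wr\s_2}$. The coinvariants of $\s_2\times\s_2$ in $\Lie(4)$ form the component of bidegree $(2,2)$ of the free Lie algebra on two letters. This is the line spanned by
\[
[a,[b,[b,a]]]=-[b,[a,[a,b]]],
\]
on which the interchange of the letters acts by $-1$. The second term is therefore $\wedge^2A_1$.

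It follows that the cohomology in syzygy degree one has dimension at least $r^2-\binom r2>0$. Lemma \ref{criterion} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Andersson and S.~Merkulov, \emph{From deformation theory of wheeled props to classification of Kontsevich formality maps}, arXiv:1911.09089.

\bibitem{AWZ} A.~Andersson, T.~Willwacher and M.~\v Zivkovi\'c, \emph{Oriented hairy graphs and moduli spaces of curves}, arXiv:2005.00439.

\bibitem{BCGY} C.~Bibby, M.~Chan, N.~Gadish and C.~H.~Yun, \emph{A Serre spectral sequence for the moduli space of tropical curves}, arXiv:2307.01960.

\bibitem{DK} V.~Dotsenko and A.~Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, arXiv:1203.5053.

\bibitem{GK} V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{Kh} A.~Khoroshkin, \emph{Input/output coloring and Gr\"obner basis for dioperads}, arXiv:2602.20069.

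\bibitem{MV} M.~Markl and A.~A.~Voronov, \emph{PROPped-up graph cohomology}, in: Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009.

\bibitem{Me06} S.~A.~Merkulov, \emph{PROP profile of Poisson geometry}, Comm. Math. Phys. \textbf{262} (2006), 117--135.

\bibitem{Me04} S.~A.~Merkulov, \emph{PROP profile of deformation quantization and graph complexes with loops and wheels}, arXiv:math/0412257.

\bibitem{Me26} S.~A.~Merkulov, \emph{On dg properads of pre-CY algebras}, arXiv:2607.10290.

\bibitem{PT} K.~Poirier and T.~Tradler, \emph{Koszuality of the $\mathcal V^{(d)}$ dioperad}, J. Homotopy Relat. Struct. \textbf{14} (2019).

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic Algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\bibitem{Sa} P.~Safronov, \emph{Poisson--Lie structures as shifted Poisson structures}, arXiv:1706.02623.

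\bibitem{St} H.~Strohmayer, \emph{Prop profile of bi-Hamiltonian structures}, arXiv:0804.0596.

\bibitem{TW} V.~Turchin and T.~Willwacher, \emph{Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$}, arXiv:1603.08855.

\end{thebibliography}

\end{document}
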